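# A symplectic form on the Brauer group of an arithmetic surface, and an unconditional comparison with the Tate–Shafarevich group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula of Geisser and Liu–Lorenzini–Raynaud relates the order of the Brauer group of a fibred surface to that of the Tate–Shafarevich group of the Jacobian of its generic fibre, assuming these groups are finite. We prove an exact formula with no finiteness assumption, over every global field and at every prime. We also construct a canonical nondegenerate alternating pairing on the Brauer group modulo divisible elements, restricting to classes that vanish at real points. Over number fields this gives an arithmetic analogue of Tate's symplecticity conjecture.

## 1. Introduction

Let $K$ be a global field and $C/K$ a smooth, projective, geometrically connected curve. Let $J$ be its Jacobian and $Ш$ the Tate–Shafarevich group of $J$. The letter $v$ runs over **all** places of $K$, and $C_v=C_{K_v}$.

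Let $\delta,\delta'$ be the index and period of $C$, and $\delta_v,\delta'_v$ those of $C_v$. Put
$$\Delta=\operatorname{lcm}\delta_v,\qquad \Delta'=\operatorname{lcm}\delta'_v,\qquad a=[J(K):\operatorname{Pic}^0C],$$
$$B=\ker\Big(\operatorname{Br}C\to\prod_v\operatorname{Br}C_v\Big).$$

Let $X$ be a regular proper flat model of $C$ over the ring of integers of $K$, or over the smooth complete curve with function field $K$. If $K$ has no real place, then $B=\operatorname{Br}X$ [M1, Lemma 2.6]. In general, by the same lemma and Witt's theorem on real curves, $B$ consists of the classes in $\operatorname{Br}X$ that vanish at all real points.

For a torsion group $M$, write $M\{\ell\}$ for its $\ell$-primary part, $M_{\rm div}$ for its maximal divisible subgroup, and $M_{\rm nd}=M/M_{\rm div}$. The groups $Ш_{\rm nd}\{\ell\}$ and $B_{\rm nd}\{\ell\}$ are finite. Identities between orders of such groups are to be read one prime at a time.

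### Previous results

Suppose that $Ш$, or equivalently $B$, is finite. Then
$$|Ш|\prod_v\delta_v\delta'_v=a^2\delta^2|B|.\tag{1}$$
Special cases are due to Grothendieck, Milne [M1] and González-Avilés [GA]. Geisser [Ge] proved (1) when $K$ has no real place. Liu, Lorenzini and Raynaud [LLR] proved it for function fields. Flach and Siebel [FS] extended it to all number fields. All three papers assume finiteness.

For surfaces over finite fields, Tate [Ta] conjectured that the Artin–Tate pairing on $(\operatorname{Br}X)_{\rm nd}$ is alternating. Feng [Fe] proved this in odd characteristic, and Carmeli and Feng [CF] in characteristic $2$. Both proofs use Steenrod operations.

Over number fields, duality for the Brauer group was developed by Saito [Sa] and in [FS], and Wu formulas with $2$ inverted are proved in [CSZ]. To my knowledge alternation has not been proved there, even for finite $B$. It does not follow formally from the Cassels–Tate pairing, which need not be alternating [PS].

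### New results

We replace $\delta$ and $a$ by Brauer–Manin analogues.

- Let $\hat\delta$ be the least $d>0$ for which there are divisors $D_v$ of degree $d$ on all the $C_v$ with $\sum_v\operatorname{inv}_v\alpha(D_v)=0$ for every $\alpha\in\operatorname{Br}C$.
- Let $\Sigma\subset\prod_vJ(K_v)$ be the annihilator of $H^1(K,J)$ under the sum of the local Tate pairings. Put $\hat a=[\Sigma:\Sigma\cap\prod_v\operatorname{Pic}^0C_v]$.

**Theorem A.** *For every $K$ and $C$,*
$$|Ш_{\rm nd}|\prod_v\delta_v\delta'_v=\hat a^{\,2}\,\hat\delta^{\,2}\,|B_{\rm nd}|.\tag{2}$$
*Moreover $\Delta\mid\hat\delta\mid\delta$ and $a\mid\hat a\mid(\prod_v\delta'_v)/\Delta'$. If $Ш\{\ell\}$ is finite for a prime $\ell$, then $\delta/\hat\delta$ and $\hat a/a$ are prime to $\ell$.*

Thus (2) contains (1), and the $\ell$-part of (1) requires finiteness only at $\ell$. Removing the hats from (2) in general would imply that every primary part of the Tate–Shafarevich group of every elliptic curve is finite (Remark 7.2).

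**Theorem B.** *For every $K$ and $C$ there is a canonical alternating pairing $B\times B\to\mathbb Q/\mathbb Z$ whose kernel is $B_{\rm div}$. Hence, for every prime $\ell$,*
$$B\{\ell\}\cong(\mathbb Q_\ell/\mathbb Z_\ell)^{r_\ell}\oplus N_\ell\oplus N_\ell,$$
*where $N_\ell$ is finite and $r_\ell$ is the corank of $Ш\{\ell\}$.*

**Theorem C.** *Let $\bar R\subset B_{\rm nd}$ be the image of the classes in $B$ that come from $\operatorname{Br}K$. Let $t\in Ш_{\rm nd}$ be the class of $\operatorname{Pic}^{\Delta'}_{C/K}$. There is a natural isomorphism*
$$\bar R^\perp/(\bar R\cap\bar R^\perp)\;\cong\;t^\perp/(\mathbb Zt\cap t^\perp)$$
*that carries the pairing of Theorem B to the Cassels–Tate pairing, with the sign convention of Lemma 4.2.*

The condition at real places is necessary: $\operatorname{Br}\mathbb P^1_{\mathcal O_K}=\mathbb Z/2$ when $K$ is real quadratic. For function fields, the existence of a symplectic form is already known from [Fe, CF]. There Theorem B gives a different construction, and I do not claim that it equals the Artin–Tate pairing.

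**Method.** We realize $B$ as the Tate–Shafarevich group of a rigidified Picard group in the sense of Raynaud [Ra]. The Deligne pairing gives the form. It is alternating because the Deligne pairing is the coboundary of the determinant of cohomology.

The idea that a theta bundle forces alternation goes back to Tate; see [PS]. Biextensions are used for duality in [M2]. Our dévissage follows the pattern of [M1, GA, Ge], and Proposition 6.3 is akin to [HS, Theorem 1.1].

## 2. Standard facts

Let $E$ denote $K$ or some $K_v$, with separable closure $E^s$ and Galois group $G_E$. Fix embeddings $K^s\subset K_v^s$.

**(F1)** The sequence $0\to\operatorname{Br}K\to\bigoplus_v\operatorname{Br}K_v\to\mathbb Q/\mathbb Z\to0$ is exact, and $H^3(E,\mathbb G_m)=0$.

**(F2)** We have $H^1(G_E,\operatorname{Div}C_{E^s})=0$. Since $\operatorname{Br}C_{E^s}=0$, we also have [Li, CTS]
$$\operatorname{Br}C_E=\ker\big(H^2(G_E,E^s(C)^\times)\to H^2(G_E,\operatorname{Div}C_{E^s})\big).$$

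**(F3)** Every character of $H^1(K_v,J)$ is given by the Tate pairing with a point of $J(K_v)$ [M2, I.3.4, I.3.7, III.7.8].

**(F4)** Each $Ш[n]$ is finite, and both kernels of the Cassels–Tate pairing equal $Ш_{\rm div}$ [M2, I §6, III §9]. We use the homogeneous space definition of this pairing [PS, §3.1].

**(F5)** For every $n\geq1$, the image of the flat cohomology group $H^1(K,J[n])$ in the restricted product of the $H^1(K_v,J[n])$ is its own annihilator under the Weil pairing [Če]. The local Weil and Tate pairings are compatible through the Kummer sequence.

**(F6)** Let $L,M$ be line bundles on $C\times S$, for a $K$-scheme $S$. Their Deligne pairing $[L,M]$ is a line bundle on $S$. It is locally generated by symbols $[s,s']$, where $s,s'$ are rational sections with disjoint divisors, subject to
$$[fs,s']=f(\operatorname{div}s')[s,s'],\qquad [s,fs']=f(\operatorname{div}s)[s,s'].$$
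Multiplication of sections makes it bimultiplicative. In degree $(0,0)$ it descends to $J\times J$, where it is the Poincaré biextension up to sign [MB].

Let $\lambda(L)$ be the determinant of cohomology, and fix a basis of $\lambda(\mathcal O_C)$. There are isomorphisms
$$\phi:[L,M]\xrightarrow{\ \sim\ }\lambda(L\otimes M)\otimes\lambda(L)^{-1}\otimes\lambda(M)^{-1}.$$
All these constructions commute with isomorphisms and base change [De, §§6–7], [ACG, XIII §5].

## 3. The rigidified Picard group

Fix $o\in C(K^s)$. Let $F/K$ be a finite Galois extension with $o\in C(F)$. Define $Q_F(S)$ to be the group of isomorphism classes of pairs $(L,r)$, where $L$ is a line bundle on $C\times S$ and $r:o^*L\to\mathcal O_{S\otimes_KF}$ is an isomorphism.

Such pairs have no nontrivial automorphisms. Hence $Q_F$ is a sheaf, and it is an extension of $P=\operatorname{Pic}_{C/K}$ by the torus $T_F=U_F/\mathbb G_m$, where $U_F=\operatorname{Res}_{F/K}\mathbb G_m$. So $Q_F$ is a smooth group scheme, and its degree zero part $Q^0_F$ is connected.

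Taking the union over $F$ gives sequences that are exact on $E^s$-points:
$$0\to\mathbb G_m\to U\to T\to0,\qquad 0\to T\to Q\to P\to0,$$
$$0\to T\to Q^0\to J\to0,\qquad 0\to Q^0\to Q\to\mathbb Z\to0.$$
For $r\in U$ write $\bar r=(\mathcal O,r)\in T$.

**Lemma 3.1.** *We have $H^1(E,T)=\operatorname{Br}E$, $H^2(E,T)=0$ and $H^1(E,Q)=\operatorname{Br}C_E$. The map $H^1(E,T)\to H^1(E,Q)$ is the pullback of Brauer classes. The image of $Q(E)$ in $P(E)$ is $\operatorname{Pic}C_E$.*

*Proof.* The module $U(E^s)$ consists of the locally constant functions $G_K\to E^{s\times}$. It is coinduced for the closed subgroup $G_E$, hence acyclic. With (F1) this computes the cohomology of $T$.

Let $\tilde Q$ be the group of isomorphism classes of triples $(L,r,s)$ over $E^s$, where $s$ is a nonzero rational section of $L$. There are exact sequences
$$0\to E^s(C)^\times\to\tilde Q\to Q(E^s)\to0,\qquad 0\to U(E^s)\to\tilde Q\to\operatorname{Div}C_{E^s}\to0.$$
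By the second, $\tilde Q\to\operatorname{Div}C_{E^s}$ is surjective on invariants and bijective on higher cohomology. The first sequence, (F2) and Hilbert 90 now identify $H^1(E,Q)$ and the image of $Q(E)$. The assertion on pullback follows from $(\mathcal O,c,1)\cong(\mathcal O,1,c)$ for constants $c$. ∎

We obtain exact sequences
$$0\to\operatorname{Pic}^0C_E\to J(E)\xrightarrow{\rm ob}\operatorname{Br}E\xrightarrow{\iota}H^1(E,Q^0)\to H^1(E,J)\to0,\tag{3}$$
$$\operatorname{Pic}C_E\xrightarrow{\deg}\mathbb Z\xrightarrow{1\mapsto q}H^1(E,Q^0)\to\operatorname{Br}C_E\to0.\tag{4}$$
The order of $q$ is the index of $C_E$. Its image $\pi\in H^1(E,J)$ is the class of $\operatorname{Pic}^1$, whose order is the period of $C_E$.

From now on, **$\mathbb G_m$ and its torsors are written additively**. A point $b\in Q$ determines a rigidified line bundle $L_b$ up to unique isomorphism. Hence $[b,b']:=[L_b,L_{b'}]$ is a biextension of $Q\times Q$ by $\mathbb G_m$, and $\lambda(b):=\lambda(L_b)$ is a $\mathbb G_m$-torsor on $Q$.

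The section $1$ of the representative $(\mathcal O,r)$ of $\bar r$ gives elements
$$\tau(r,b)=[1,s]\in[\bar r,b],\qquad \tau'(b,r)=[s,1]\in[b,\bar r].$$
They are independent of $s$, biadditive and Galois equivariant. For a constant $c\in\mathbb G_m\subset U$, the isomorphism $(\mathcal O,c)\to(\mathcal O,1)$ is multiplication by $c$. So in $[0,b]=\mathbb G_m=[b,0]$ we have
$$\tau(c,b)=\deg(b)\,c=\tau'(b,c).\tag{5}$$
On $Q^0\times Q^0$ the biextension is the pullback of the one on $J\times J$. Under this descent, $\tau$ and $\tau'$ map to the zero sections.

## 4. The pairing

Let $A$ be $Q$, $Q^0$ or $J$, with its biextension.

### Cochains

We use homogeneous cochains, that is, locally constant equivariant functions $G_E^{n+1}\to A(E^s)$, with coboundary $\partial$. We abbreviate $\xi(g_i,g_j)$ to $\xi_{ij}$. A point $y$ is the $0$-cochain $y_i=g_iy$, so $(\partial y)_{01}=y_1-y_0$. Every $1$-cocycle in $Q$ has values in $Q^0$, since $G_E$ has no nonzero continuous homomorphism to $\mathbb Z$.

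We use the following coherence principle. Suppose free abelian groups $\Lambda,\Lambda'$ map to $A(E^s)$. The pulled-back biextension has a biadditive section, which can be prescribed on pairs of basis vectors. It is unique up to a biadditive map to $\mathbb G_m$. Therefore an identity $\sum\pm b_i\otimes b_i'=0$ in $\Lambda\otimes\Lambda'$ gives a *canonical trivialization* of $\sum\pm[b_i,b_i']$. These trivializations are compatible with sums, with change of $\Lambda$ and $\Lambda'$, and with Galois action.

All identifications in the computations below are of this kind. At a given tuple $(g_i)$, one takes $\Lambda,\Lambda'$ free on symbols for the values of the cochains involved. For a $1$-cocycle $\xi$ the generators are $\xi_{01},\xi_{12},\dots$.

Let $u,w$ be cochains of degrees $i,j$. A *lift of $u\cup w$* is a locally constant equivariant choice of elements of the torsors $[u_{0\dots i},w_{i\dots i+j}]$. Lifts of sums of cup products are defined in the same way.

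Lifts exist: choose them on tuples with $g_0=1$ and extend equivariantly. Two lifts differ by a cochain in $\mathbb G_m$. By coherence, if $e$ lifts $u\cup w$, then $\partial e$ lifts $\partial u\cup w+(-1)^iu\cup\partial w$, and $\partial\partial e=0$. In particular:

$(*)$ *If $k$ lifts $\partial(x\cup y)$ for $0$-cochains $x,y$, then $\partial k$ is a coboundary in $\mathbb G_m$.*

Indeed, $k$ differs from the coboundary of a lift of $x\cup y$ by a cochain in $\mathbb G_m$.

### Definition

For $\xi\in Z^1(K_v,A)$ and $p\in A(K_v)$, choose a lift $h$ of $\xi\cup p$ and put $(\xi,p)_v=\operatorname{inv}_v(\partial h)$. This is the connecting map of the extension $[\,\cdot\,,p]$ of $A$ by $\mathbb G_m$.

Let $H^1_c(A)$ be the group of pairs
$$z=(\eta,(y_v)),\qquad \eta\in Z^1(K,A),\quad y_v\in A(K_v^s),\quad \eta|_{G_{K_v}}=\partial y_v,$$
modulo the pairs $(\partial y,(y)_v)$ with $y\in A(K^s)$. It surjects onto the group $Ш(A)$ of everywhere locally trivial classes. The kernel consists of the elements $(0,(p_v))$ with $p_v\in A(K_v)$. Note that $Ш(Q)=B$.

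Let $\xi\in Z^1(K,A)$. Since $H^3(K,\mathbb G_m)=0$, there is a lift $e$ of $\xi\cup\eta$ with $\partial e=0$. Choose lifts $h_v$ of $\xi\cup y_v$. Then $\partial h_v$ lifts $-\xi\cup\eta$, so $e+\partial h_v\in Z^2(K_v,\mathbb G_m)$. Put
$$\langle\xi,z\rangle=\sum_v\operatorname{inv}_v(e+\partial h_v).$$

**Lemma 4.1.** *This defines a biadditive pairing $H^1(K,A)\times H^1_c(A)\to\mathbb Q/\mathbb Z$, compatible with $Q^0\to Q$ and $Q^0\to J$. It satisfies*
$$\langle\xi,(0,(p_v))\rangle=\sum_v(\xi,p_v)_v.$$
*In particular, it induces a pairing on $Ш(A)\times Ш(A)$.*

*Proof.* The $v$-th term is independent of $h_v$. Adding $p_v\in A(K_v)$ to $y_v$ changes it by $(\xi,p_v)_v$.

To see that the sum is finite, note that $\xi$ and $\eta$ take values in $J$ or in some $Q_F^0$. Spread out this connected group and its biextension. For almost all $v$, the cochains $\xi,\eta,e$ are unramified and integral. By Lang's theorem and Hensel's lemma, $\xi$ and $\eta$ are then coboundaries of unramified integral points. So the $v$-th term is independent of $y_v$, and we may take $y_v$ and $h_v$ unramified and integral. The class of $e+\partial h_v$ then comes from $\operatorname{Br}\mathcal O_v=0$.

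The sum is independent of $e$ by (F1). Biadditivity and the compatibilities follow by adding lifts and taking their images.

If $z=(\partial y,(y))$, take $h$ global and $e=-\partial h$; every term vanishes. If $\xi=\partial x$, take $e=\partial u$, where $u$ lifts $x\cup\eta$. Then $u+h_v$ lifts $\partial(x\cup y_v)$, and every term vanishes by $(*)$. ∎

The resulting pairing on $B$ does not depend on $o$. Indeed, the construction works equally well when we rigidify at two points simultaneously. Forgetting either point respects the biextension and Lemma 3.1.

### Computations

**Lemma 4.2.**

(a) *For $A=J$, the pairings $(\ ,\ )_v$ and the pairing on $Ш$ are the Tate and Cassels–Tate pairings, up to signs depending only on conventions. We normalize the latter to agree with ours.*

(b) *If $\alpha\in\operatorname{Br}C_v$, and $p\in Q(K_v)$ has underlying bundle $\mathcal O(D)$, then $(\alpha,p)_v=\operatorname{inv}_v\alpha(D)$.*

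*Proof.* (a) The local assertion is the Barsotti–Weil definition of Tate's pairing.

For the global assertion, let $Y$ be the $J$-torsor defined by $\eta$, with $y\in Y(K^s)$ such that $\eta_{01}=y_1-y_0$. The line bundles $u\mapsto[\xi_{01},y_1-u]$ on $Y_{K^s}$ form a cocycle in $\operatorname{Pic}^0Y_{K^s}$ corresponding to $\pm\xi$. Choose a cochain $h$ of nonzero rational sections of these bundles.

Then $f=e+\partial h$ is a $2$-cocycle in $K^s(Y)^\times$ with $\operatorname{div}f=\partial(\operatorname{div}h)$. By [PS, §3.1], the Cassels–Tate pairing is $\pm\sum_v\operatorname{inv}_vf(u_v)$ for general points $u_v\in Y(K_v)$. This is our sum with $y_v=y-u_v$.

(b) Represent $\alpha$ by a cocycle $\xi$ in $Q$. Choose a cochain $s$ of rational sections of the $L_{\xi_{01}}$ whose divisors avoid $D$. By Lemma 3.1, the cocycle of functions $\partial s$ represents $\alpha$. The lift $h=[s,1_D]$ of $\xi\cup p$ satisfies $\partial h=(\partial s)(D)$, which represents $\alpha(D)$. ∎

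**Lemma 4.3.** *For $c\in\operatorname{Br}K$ and $z=(\eta,(y_v))\in H^1_c(Q)$,*
$$\langle c,z\rangle=\sum_v\deg(y_v)\operatorname{inv}_vc.$$

*Proof.* Choose $r\in C^1(K,U)$ such that $\partial r$ is a cocycle in $\mathbb G_m$ representing $c$. Take $\xi=\bar r$, $e=\tau(r\cup\eta)$ and $h_v=\tau(r\cup y_v)$. By (5), $\partial e=\tau(\partial r\cup\eta)=0$, because $\deg\eta=0$. Likewise $e+\partial h_v=\tau(\partial r\cup y_v)=\deg(y_v)\,\partial r$. ∎

**Lemma 4.4.** *An element $z\in H^1_c(J)$ comes from $H^1_c(Q^0)$ if and only if $\langle\pi,z\rangle=0$. For $p\in J(K_v)$ we have $(\pi,p)_v=-\operatorname{inv}_v\operatorname{ob}(p)$.*

*Proof.* Write $z=(\eta,(y_v))$. Since $H^2(K,T)=0$, the cocycle $\eta$ is the image of a cocycle $\tilde\eta$ in $Q^0$. Choose $\tilde y_v\in Q^0(K_v^s)$ above $y_v$, and write
$$\tilde\eta=\partial\tilde y_v+\bar r_v,\qquad r_v\in C^1(K_v,U).$$
Let $c_v\in\operatorname{Br}K_v$ be the class of $\partial r_v$. We claim that the $v$-th term of $\langle\pi,z\rangle$ is $\operatorname{inv}_vc_v$, for a suitable choice of $e$.

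Choose $x\in Q(K^s)$ of degree $1$, so that $\partial x$ represents $q$. Let $u$ lift $x\cup\tilde\eta$, and let $h_v$ lift $\partial x\cup\tilde y_v$. We compute on $J$ using the images of $\partial u$ and $h_v$. As $\tau'$ maps to the zero section, the local cocycle is
$$\partial u-\tau'(\partial x\cup r_v)+\partial h_v=\partial\big(u-\tau'(x\cup r_v)+h_v\big)+\tau'(x\cup\partial r_v).$$
The expression in parentheses lifts $\partial(x\cup\tilde y_v)$, so it contributes nothing by $(*)$. The last term equals $\partial r_v$ by (5). This proves the claim. Taking $\tilde\eta=0$ gives the formula for $(\pi,p)_v$.

If $z$ comes from $H^1_c(Q^0)$, we may take every $r_v=0$. Conversely, suppose $\sum_v\operatorname{inv}_vc_v=0$. By (F1), we can subtract a global $T$-cocycle from $\tilde\eta$ to make every $c_v$ zero. We can then change each $\tilde y_v$ by a point of $T$ so that $\tilde\eta=\partial\tilde y_v$. ∎

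This recovers the following results of Lichtenbaum [Li], at all places:
$$|\operatorname{ob}J(K_v)|=\delta'_v,\qquad |\ker(\operatorname{Br}K_v\to\operatorname{Br}C_v)|=\delta_v.\tag{6}$$
The first equality follows from (F3), since $\pi$ has order $\delta'_v$ over $K_v$. The second group is $P(K_v)/\operatorname{Pic}C_v$, an extension of $\delta'_v\mathbb Z/\delta_v\mathbb Z$ by the first.

## 5. The pairing on $B$ is alternating

By (F6), for $b_1\in Q^0$ and $b_2\in Q$ we have isomorphisms
$$\phi:[b_1,b_2]\to\lambda(b_1+b_2)-\lambda(b_1)-\lambda(b_2).$$

**Lemma 5.1.** *These isomorphisms can be normalized over $K$ so that the following holds. For $b_1,b_2\in Q^0$ and $b_3\in Q$, they carry the canonical trivialization of*
$$[b_2,b_3]-[b_1+b_2,b_3]+[b_1,b_2+b_3]-[b_1,b_2]\tag{7}$$
*to the trivialization obtained by cancelling the twelve $\lambda$-terms in pairs.*

*Proof.* Both trivializations make sense for arbitrary line bundles of degrees $0,0,d$ on $C\times S$. Their difference is an element of $\mathbb G_m(S)$ that depends only on the isomorphism classes of the bundles and commutes with base change. It therefore defines a morphism
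$$J\times J\times\operatorname{Pic}^d_{C/K}\to\mathbb G_m.$$
The source is proper and geometrically integral, so this morphism is a constant $\kappa_d\in\mathbb G_m(K)$.

Evaluating at three trivial bundles gives $\kappa_0=0$. For $d\ne0$, the three terms of (7) of bidegree $(0,d)$ have signs $+,-,+$. Changing $\phi$ in that bidegree by a suitable constant therefore makes $\kappa_d=0$. ∎

**Proposition 5.2.** *We have $\langle\alpha,\alpha\rangle=0$ for every $\alpha\in B$.*

*Proof.* Represent $\alpha$ by a cocycle $\xi$, with $\xi=\partial y_v$ locally. Choose a locally constant equivariant family $l_{01}\in\lambda(\xi_{01})$, and put
$$e_{012}=\phi^{-1}(l_{02}-l_{01}-l_{12})\in[\xi_{01},\xi_{12}].$$
This lifts $\xi\cup\xi$. Apply Lemma 5.1 to $(\xi_{01},\xi_{12},\xi_{23})$. All the $l_{ij}$ cancel in $e_{123}-e_{023}+e_{013}-e_{012}$, so $\partial e=0$.

Fix $v$ and put $w=-y_v$, so that $\xi_{01}+w_1=w_0$. Choose $m\in\lambda(w)$, write $m_i=g_im$, and put
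$$k_{01}=\phi^{-1}(m_0-l_{01}-m_1)\in[\xi_{01},w_1].$$
Then $h_v=-k$ lifts $\xi\cup y_v$. Lemma 5.1, applied to $(\xi_{01},\xi_{12},w_2)$, identifies $(\partial k-e)_{012}$ with
$$(m_1-l_{12}-m_2)-(m_0-l_{02}-m_2)+(m_0-l_{01}-m_1)-(l_{02}-l_{01}-l_{12})=0.$$
Hence $e+\partial h_v=0$ for every $v$. ∎

## 6. Nondegeneracy

Put $B^0=Ш(Q^0)$, and define
$$R=\{c\in\operatorname{Br}K:\delta_v\operatorname{inv}_vc=0\ \ \forall v\},\qquad R'=\{c\in\operatorname{Br}K:\delta'_v\operatorname{inv}_vc=0\ \ \forall v\}.$$
By (6), these are the preimages of $B$ and $B^0$ in $\operatorname{Br}K$. By (F1),
$$|R|=\Big(\prod_v\delta_v\Big)/\Delta,\qquad |R'|=\Big(\prod_v\delta'_v\Big)/\Delta'.\tag{8}$$

**Lemma 6.1.**

(a) *The map $B^0\to B$ has kernel $\mathbb Z\Delta q$ and image $R^\perp$.*

(b) *The map $B^0\to Ш$ has kernel $\iota R'$ and image $(\Delta'\pi)^\perp$.*

*Proof.* The kernels are read off from (3) and (4).

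(a) The image lies in $R^\perp$ by Lemma 4.3. Conversely, let $(\eta,(y_v))\in H^1_c(Q)$ be orthogonal to $R$. The group $R$ is the annihilator of $(1,1,\dots)$ in the dual of the finite group $\bigoplus_v\mathbb Z/\delta_v$. By Lemma 4.3 there is therefore an integer $d$ with $\deg y_v\equiv d\pmod{\delta_v}$ for all $v$.

Change each $y_v$ by a point of $Q(K_v)$ so that $\deg y_v=d$. Then subtract $(\partial x,(x))$, where $x\in Q(K^s)$ has degree $d$. The result lies in $H^1_c(Q^0)$.

(b) Let $z\in H^1_c(J)$ run over the elements above a given class in $Ш$. By Lemma 4.4 and (6), $\langle\pi,z\rangle$ runs over a coset of $\frac1{\Delta'}\mathbb Z/\mathbb Z$. By Lemma 4.4, the class comes from $B^0$ exactly when this coset contains $0$, that is, when $\langle\Delta'\pi,z\rangle=0$. ∎

Both maps have finite kernel and cokernel. By (F4), each $M\in\{B^0,B,Ш\}$ therefore has finite $n$-torsion for all $n$, so $M_{\rm div}=\bigcap_nnM$. The three groups have the same $\ell$-coranks, and
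$$B^0_{\rm div}\to B_{\rm div}\quad\text{and}\quad B^0_{\rm div}\to Ш_{\rm div}\quad\text{are surjective.}\tag{9}$$

The next lemma is the classical descent argument of Cassels and Tate.

**Lemma 6.2.** *If $z\in H^1_c(J)$ is orthogonal to $H^1(K,J)$, then $z\in nH^1_c(J)$ for every $n\geq1$.*

*Proof.* By (F4), the image of $z$ in $Ш$ is divisible. So $z=nz'+(0,(p_v))$ for some $z'$, and $(p_v)$ is orthogonal to $H^1(K,J)[n]$. The Kummer classes of the $p_v$ lie in the restricted product, because $J$ has good reduction almost everywhere. By (F5) they come from a class in $H^1(K,J[n])$.

Since $J$ is smooth, $H^1(E,J[n])$ is the first Galois hypercohomology group of $J\xrightarrow{n}J$. It consists of pairs $(\zeta,b)$, with $\zeta$ a $1$-cocycle and $n\zeta=\partial b$, modulo the pairs $(\partial w,nw)$. The Kummer class of $p$ is $(0,p)$.

We thus obtain a global pair $(\zeta,b)$ and local points $w_v$ with $\zeta=\partial w_v$ and $b=p_v+nw_v$. In $H^1_c(J)$,
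$$n(\zeta,(w_v))=(\partial b,(b-p_v))=-(0,(p_v)).\qquad∎$$

Let $B'\subset\operatorname{Br}C$ be the group of classes that come from $\operatorname{Br}K_v$ at every $v$. For $z\in H^1_c(Q^0)$, write $\bar z$ for its image in $H^1_c(J)$.

The group $H^1(K,Q^0)$ surjects onto both $\operatorname{Br}C$ and $H^1(K,J)$. Hence $z$ is orthogonal to $\operatorname{Br}C$ if and only if $\bar z$ is orthogonal to $H^1(K,J)$.

**Proposition 6.3.** *For $\beta\in B^0$ the following are equivalent.*

(i) *$\beta\in B^0_{\rm div}$.*

(ii) *Some $z\in H^1_c(Q^0)$ above $\beta$ is orthogonal to $B'$.*

(iii) *Some $z\in H^1_c(Q^0)$ above $\beta$ is orthogonal to $\operatorname{Br}C$.*

*Proof.* (i)⇒(ii). Constant classes vanish on divisors of degree zero. By Lemma 4.2(b), for $\alpha\in B'$ the value $\langle\alpha,z\rangle$ therefore depends only on $\beta$. It is zero because $\alpha$ is torsion and $\beta$ is divisible.

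(ii)⇒(iii). Suppose $\xi\in H^1(K,J)$ is a multiple of $\pi$ at every place. By (3) and (4), any preimage of $\xi$ in $H^1(K,Q^0)$ maps into $B'$. Hence $\langle\xi,\bar z\rangle=0$.

The character $\langle\,\cdot\,,\bar z\rangle$ thus factors through a subgroup of $\bigoplus_vH^1(K_v,J)/\mathbb Z\pi$. Extend it to the whole direct sum. By (F3), it has the form $\sum_v(\,\cdot\,,p_v)_v$ with $p_v\in J(K_v)$ and $(\pi,p_v)_v=0$. By Lemma 4.4, each $p_v$ is the image of some $\tilde p_v\in Q^0(K_v)$. Then $z-(0,(\tilde p_v))$ satisfies (iii).

(iii)⇒(i). Fix $n\geq1$. By Lemma 6.2, $\bar z=n\delta'z'$ for some $z'\in H^1_c(J)$. Since $\delta'\pi=0$, Lemma 4.4 gives $\delta'z'=\bar w$ for some $w\in H^1_c(Q^0)$.

Now $z-nw$ maps to zero in $H^1_c(J)$, so it has a representative with all entries in $T$. Its class in $B^0$ therefore comes from an everywhere locally trivial element of $H^1(K,T)=\operatorname{Br}K$, and is zero by (F1). Thus $\beta\in nB^0$ for every $n$. ∎

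Suppose $\Delta\mid d$, and choose $x\in Q(K^s)$ of degree $d$. The elements of $H^1_c(Q^0)$ above $dq$ are exactly the pairs $(\partial x,(x-p_v))$, with $p_v\in Q(K_v)$ of degree $d$. In $H^1_c(Q)$ such a pair equals $(0,(-p_v))$. If $p_v$ has underlying bundle $\mathcal O(D_v)$, then Lemma 4.2(b) gives
$$\big\langle\alpha,(\partial x,(x-p_v))\big\rangle=-\sum_v\operatorname{inv}_v\alpha(D_v)\qquad(\alpha\in\operatorname{Br}C).\tag{10}$$

**Proof of Theorem B.** The pairing is alternating by Proposition 5.2. It kills $B_{\rm div}$ because $B$ is torsion.

Let $\beta\in B$ be orthogonal to $B$. By Lemma 6.1(a), it is the image of some $z\in H^1_c(Q^0)$. By Lemma 4.3, $z$ is also orthogonal to the image of $\operatorname{Br}K$.

For $\alpha\in B'$, choose classes $c_v\in\operatorname{Br}K_v$, almost all zero, that induce $\alpha$ locally. Put
$$\sigma(\alpha)=\Delta\sum_v\operatorname{inv}_vc_v.$$
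By (6), $\sum_v\operatorname{inv}_vc_v$ is determined exactly up to $\frac1\Delta\mathbb Z/\mathbb Z$. Hence $\sigma$ is well defined, and by (F1) its kernel is $B+\operatorname{im}\operatorname{Br}K$. Evaluating $\alpha$ on a global divisor of degree $\delta$ gives $\delta\sum_v\operatorname{inv}_vc_v=0$, so the image of $\sigma$ is finite cyclic.

It follows that $\langle\,\cdot\,,z\rangle=m\sigma$ on $B'$ for some integer $m$. By (10), an element $z_\Delta\in H^1_c(Q^0)$ above $\Delta q$ induces $-\sigma$ on $B'$. So $z+mz_\Delta$ is orthogonal to $B'$, and its class in $B^0$ is divisible by Proposition 6.3. This class maps to $\beta$, so $\beta\in B_{\rm div}$.

Finally, a finite abelian group with a nondegenerate alternating pairing has the form $N\oplus N$. ∎

**Proof of Theorem C.** The maps from $B^0$ to $B_{\rm nd}$ and $Ш_{\rm nd}$ preserve the pairings. By Lemma 6.1 their images are $\bar R^\perp$ and $t^\perp$. The ambient pairings are perfect on each primary part, so the radicals of these images are $\bar R\cap\bar R^\perp$ and $\mathbb Zt\cap t^\perp$. Both sides of the asserted isomorphism are therefore the quotient of $B^0$ by its radical. ∎

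## 7. The order formula

Let $\hat R\subset R$ and $\hat R'\subset R'$ be the preimages of $B_{\rm div}$ and $B^0_{\rm div}$ in $\operatorname{Br}K$. Let $\hat\delta'$ be the least $d>0$ with $d\pi\in Ш_{\rm div}$.

**Lemma 7.1.**

(a) *$\hat\delta$ is the least $d>0$ with $dq\in B^0_{\rm div}$.*

(b) *$\hat a=|\hat R'|$.*

(c) *$|\hat R|\,\hat\delta'=\hat a\,\hat\delta$.*

*Proof.* (a) Both conditions on $d$ force $\Delta\mid d$. Now combine Proposition 6.3 with (10).

(b) Let $c\in R'$, and represent it by a cocycle $\eta$ in $T$. The elements of $H^1_c(Q^0)$ above $\iota c$ are the pairs $(\eta,(y_v))$. Their images in $H^1_c(J)$ are exactly the $(0,(p_v))$ with $\operatorname{ob}(p_v)=c_v$ for all $v$. By Proposition 6.3, $c\in\hat R'$ if and only if some such family $(p_v)$ lies in $\Sigma$.

On the other hand, every $(p_v)\in\Sigma$ is orthogonal to $\pi$. By Lemma 4.4, (6) and (F1), the family $(\operatorname{ob}p_v)$ then comes from $R'$. Hence $\operatorname{ob}$ maps $\Sigma$ onto $\hat R'$. Its kernel is $\Sigma\cap\prod_v\operatorname{Pic}^0C_v$.

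(c) Consider the group
$$W=\{(c,d)\in\operatorname{Br}K\times\mathbb Z:\ \iota c+dq\in B^0_{\rm div}\}.$$
By (4), (9) and (a), the first projection has image $\hat R$ and kernel $0\times\hat\delta\mathbb Z$. By (3) and (9), the second projection has image $\hat\delta'\mathbb Z$ and kernel $\hat R'\times0$. So $\hat R$ is an extension of $\hat\delta'\mathbb Z/\hat\delta\mathbb Z$ by $\hat R'$. ∎

**Proof of Theorem A.** By Lemma 6.1(a), (9) and Lemma 7.1(a), the kernel of $B^0_{\rm nd}\to B_{\rm nd}$ has order $\hat\delta/\Delta$. Its cokernel is $B_{\rm nd}/\bar R^\perp$, which is dual to $\bar R=R/\hat R$ by Theorem B. Using (8), we get
$$|B^0_{\rm nd}|\prod_v\delta_v=\hat\delta\,|\hat R|\,|B_{\rm nd}|.$$

Similarly, the kernel of $B^0_{\rm nd}\to Ш_{\rm nd}$ is $R'/\hat R'$. Its cokernel is dual to $\mathbb Zt$, which has order $\hat\delta'/\Delta'$. Using (8) and Lemma 7.1(b), we get
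$$|Ш_{\rm nd}|\prod_v\delta'_v=\hat a\,\hat\delta'\,|B^0_{\rm nd}|.$$
These two identities and Lemma 7.1(c) give (2).

The divisibilities follow from Lemma 7.1(a) and the inclusions $\ker\iota\subset\hat R'\subset R'$, since $|\ker\iota|=a$ by (3).

Finally, $\delta/\hat\delta$ is the order of the element $\hat\delta q$ of $B^0_{\rm div}$, and $\hat a/a$ is the order of the subgroup $\iota\hat R'$ of $B^0_{\rm div}$. If $Ш\{\ell\}$ is finite, then $B^0_{\rm div}\{\ell\}=0$, so both numbers are prime to $\ell$. ∎

**Remark 7.2.** Suppose an elliptic curve $J$ had a nonzero class in $Ш_{\rm div}$, represented by a genus one curve $C$. Then all $\delta_v=\delta'_v=1$, so $a=\hat a=1$. Lemma 6.1(b) identifies $B^0$ with $Ш$, and $q$ with the class of $C$. Hence $\hat\delta=1<\delta$, and (2) with the hats removed would be false for $C$.

**Example 7.3.** The pairing on $B$ is not determined by the Jacobian. Let $C$ be a conic that lacks local points at exactly $N\geq2$ places. Then $J=0$, while $B$ is the space of vectors of even weight in $\mathbb F_2^N$ modulo $(1,\dots,1)$.

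At each of these $N$ places, a local trivialization $y_v$ of a class $c\in R$ has odd degree exactly when $\operatorname{inv}_vc\neq0$. By Lemma 4.3, the pairing is one half of the dot product. Here alternation is Hilbert reciprocity, and (2) reads $2^N=2^2\cdot2^{N-2}$.
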